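\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pfrac}[2]{\left(\frac{#1}{#2}\right)}
\numberwithin{equation}{section}

\begin{document}

\title[Generalized Smirnov statistics]{Optimal constants and uniform asymptotics for generalized Smirnov statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal constants in Ford's estimate for the probability that the empirical distribution function of $n$ uniform random variables does not cross a given line. We also determine this probability with relative error $O(1/n)$ for every line, and prove a uniform large deviation estimate for its complement.
\end{abstract}

\maketitle

\section{Introduction}

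Denote by $F_n$ the empirical distribution function of $n$ independent points chosen uniformly from $[0,1]$. For $u>0$ and $v>0$ we study
$$
Q_n(u,v)=\PP\bigl(nF_n(t)\le u+vt\ \ (0\le t\le 1)\bigr).
$$
The line lies above the graph of $nF_n$ by $u$ at $t=0$, and by
$$
w=u+v-n
$$
at $t=1$. Thus $Q_n(u,v)=0$ if $w\le0$, and $Q_n(u,v)=1$ if $u\ge n$.

Smirnov \cite{Sm} showed that $Q_n(\lambda\sqrt n,n)\to1-e^{-2\lambda^2}$, and Lauwerier \cite{La}, among others, found further terms. Motivated by the distribution of divisors \cite{Fdiv}, Ford \cite{F} treated lines of every slope and proved that
\be\label{ford}
Q_n(u,v)=1-e^{-2uw/n}+O\pfrac{u+w}{n}\qquad(u>0,\ w>0).
\ee
All constants implied by $O$, $\ll$ and $\asymp$ in this paper are absolute.

Much of the later work concerns general random walks with a barrier \cite{Fwalk,Do}. Grama and Xiao \cite{GX} give an approximation that is uniform in both endpoints. For lattice walks it is an asymptotic formula when the endpoints differ by at most a small multiple of $\sqrt{n\log n}$. Tarasov \cite{Ta} gives higher order expansions for integer-valued walks, in three separate regimes with endpoints $O(\sqrt n)$. For large deviations of the empirical distribution function, see Whittle \cite{Wh} and Siegmund \cite{Si}. When $v=n$, the error in \eqref{ford} is nonnegative by Massart's inequality \cite{Ma}, as completed by Reeve \cite{Re}. For other slopes it can have either sign, and we find the optimal constant in each direction.

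\begin{thm}\label{const}
For all $n\ge1$, $u>0$ and $v>0$ with $w>0$,
$$
-\frac{2}{3e^2}\cdot\frac wn\ \le\ Q_n(u,v)-\bigl(1-e^{-2uw/n}\bigr)\ \le\ \frac{\max(u,w)}{n}.
$$
Neither of the constants $2/(3e^2)$ and $1$ can be decreased, even if $w$ and $\max(u,w)$ are replaced by $u+w$.
\end{thm}

A smaller error therefore requires a different main term. We use the entire function
\be\label{Gdef}
G(\rho)=G_u(\rho)=1-(1-\rho)\sum_{0\le j<u}\frac{(\rho(j-u))^j}{j!}e^{\rho(u-j)}.
\ee
For $0<\rho<1$, this is Erlang's formula \cite{Er} for the probability of waiting longer than $u$ in a queue with Poisson arrivals of rate $\rho$ and unit service times. Similarly, $1-Q_n(u,v)$ is a tail probability for a queue with periodic arrivals \cite{RV,Ha}, and the obvious choice $\rho=n/v$ is known to overestimate it considerably under heavy load \cite{RV}. Another choice of $\rho$ works for all lines at once.

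\begin{thm}\label{rel}
For $0<u<n$, define $\nu=\nu(n,u)>0$ by $\frac{\nu}{2u}(1-e^{-2u/\nu})=1-\frac un$. Uniformly in $n\ge1$, $0<u<n$ and $w>0$,
$$
Q_n(u,v)=\left(1-G_u\pfrac{\nu}{\nu+w}\right)\left(1+O\pfrac1n\right).
$$
\end{thm}

By comparison, the error term in \eqref{ford} is never smaller than a constant times $n^{-1/2}$ relative to the main term, and it is as large as the main term when $u$ or $w$ is bounded. We have $\nu=n-\frac23u+O(u^2/n)$. The order $1/n$ is attained: for $u=1$ and $w\to0$, the last factor in Theorem \ref{rel} tends to $\frac{\nu}{en}(1-\frac1n)^{-n}=1-\frac1{6n}+O(n^{-2})$.

For $0<\rho<1$, let $s=s(\rho)>1$ be the solution of $se^{-s}=\rho e^{-\rho}$. If $u\ge1+\log n$, Lemma \ref{explicit} allows one to replace $G_u(\rho)$ in Theorem \ref{rel} by $\frac{1-\rho}{s-1}(\rho/s)^u$. The same function $s$ governs the crossing probability when that probability is small.

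\begin{thm}\label{tail}
Suppose $0<u<n$ and $w>0$. Define $\rho\in(0,1)$ and $B$ by
$$
\frac{u}{s-1}+\frac{w}{1-\rho}=v,\qquad B=\frac{w\rho}{1-\rho}+\frac{us(1-\rho)^2}{(s-1)^3},
$$
where $s=s(\rho)$. Then $B\gg(n-u)^2/n$, and
$$
1-Q_n(u,v)=\frac{n!\,e^{v\rho}\,G_u(\rho)}{(v\rho)^n\sqrt{2\pi B}}\left(1+O\pfrac1B\right).
$$
\end{thm}

For $u\le0.99n$, say, the relative error is $O(1/n)$ for all $w>0$. Theorem \ref{tail} is not an asymptotic formula when $B$ is bounded. This requires $n-u\ll\sqrt n$, and we show in Section \ref{sec:tail} that the exact formula for $1-Q_n(u,v)$ is then a rapidly decreasing sum.

\section{A renewal formula}

Unless stated otherwise, $0<u<n$. We write $m=n-u$, so that $v=m+w$. Our starting point is Pyke's formula \cite{Py} (see also \cite[Lemma 2.1]{F}): for $w>0$,
\be\label{pyke}
1-Q_n(u,v)=\frac{w}{v^n}\sum_{u<j\le n}\binom nj(v+u-j)^{n-j-1}(j-u)^j.
\ee
We rearrange it into a finite analog of the Pollaczek--Khinchine formula. Let $V_1,V_2,\ldots$ be independent and uniform on $[0,1]$, let $f_k$ be the density of $V_1+\cdots+V_k$, and put
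$$
N=\min\{k:V_1+\cdots+V_k>u\},\qquad p_k=\PP(N=k),\qquad a_k=a_k(u)=k!\,p_k.
$$
With $(n)_k=n(n-1)\cdots(n-k+1)$, define the polynomial
$$
P_n(z)=\EE\bigl[(n)_Nz^N\bigr]=\sum_{k}\binom nk a_kz^k.
$$

\begin{lem}\label{renewal}
We have
\begin{enumerate}
\item[(i)] $G(\rho)=\EE\rho^N$ and $\EE N\le2u+1$;
\item[(ii)] $1-Q_n(u,v)=P_n(1/v)$ for $w>0$, and $P_n(1/m)=1$;
\item[(iii)] $p_k=\frac{k-u}{k}f_k(u)$, and the sequence $(a_k)$ is log-concave, with $a_k>0$ exactly when $k>u$.
\end{enumerate}
\end{lem}

\begin{proof}
By inclusion-exclusion,
\be\label{IH}
\PP(N>k)=\frac1{k!}\sum_{0\le j<u}(-1)^j\binom kj(u-j)^k.
\ee
Inserting this in $1-\EE\rho^N=(1-\rho)\sum_{k\ge0}\PP(N>k)\rho^k$ gives \eqref{Gdef}. Given $N$ and $V_1,\ldots,V_{N-1}$, the overshoot $V_1+\cdots+V_N-u$ is uniform on an interval $[0,d]$ with $d\le1$. Wald's identity gives $\frac12\EE N\le u+\frac12$, proving (i).

By (i), $P_n(1/v)$ is $n!/v^n$ times the coefficient of $\rho^n$ in $e^{v\rho}G(\rho)$. Hence \eqref{Gdef} yields
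$$
1-P_n(1/v)=\frac w{v^n}\sum_{0\le j<u}\binom nj(v+u-j)^{n-j-1}(j-u)^j.
$$
The right side vanishes when $w=0$. When $w>0$, the same expression summed over all $0\le j\le n$ equals $1$ by Abel's binomial identity. So (ii) follows from \eqref{pyke}.

For $k\ge1$, let $A_k(u)=(k-1)!f_k(u)=\sum_{0\le j<u}(-1)^j\binom kj(u-j)^{k-1}$. We have
\begin{align*}
k\tbinom{k-1}j-(u-j)\tbinom kj&=(k-u)\tbinom kj,\\
(u-j)\tbinom{k+1}j-u\tbinom kj&=-(k+1-u)\tbinom k{j-1}.
\end{align*}
With \eqref{IH}, the first identity gives $a_k(u)=(k-u)A_k(u)$. The second gives
$$
A_{k+1}(u)=uA_k(u)+a_k(u-1),\qquad A_1(u)=0\qquad(u>1).
$$
Thus $A_k(u)=u^{k-1}$ if $u\le1$, and $A_k(u)=\sum_{1\le i<k}u^{k-1-i}a_i(u-1)$ if $u>1$. Nonnegative log-concave sequences without internal zeros are closed under products and under convolution \cite{Ho}. Part (iii) follows by induction on $\lceil u\rceil$.
\end{proof}

We will deduce Theorem \ref{const} from the following more precise inequalities.

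\begin{thm}\label{sandwich}
If $0<u<n$ and $w>0$, then
$$
G_u\pfrac{n-u}{n-u+w}\le1-Q_n(u,v)\le G_u\pfrac{n}{n+w}.
$$
If $u$ and $b=w/n$ are fixed, then $1-Q_n(u,v)$ is nondecreasing in $n$ and tends to $G_u(1/(1+b))$.
\end{thm}

\section{Proof of Theorem \ref{sandwich}}

The sequences $(n)_k/m^k$ and $(m/v)^k$ are both nonincreasing for $k>u$. Since $N>u$, Chebyshev's association inequality and Lemma \ref{renewal} give
$$
P_n(1/v)\ge P_n(1/m)\,\EE(m/v)^N=G(m/v),
$$
which is the lower bound.

For $b\ge0$, put
$$
v=n(1+b)-u,\quad v'=(n+1)(1+b)-u,\quad z=1/v,\quad z'=1/v',
$$
and let $z_0,z_0'$ be the values of $z,z'$ at $b=0$. If $b>0$ is fixed and $n\to\infty$, then $P_n(z)\to G(1/(1+b))$ by bounded convergence. It therefore suffices to prove that $P_n(z)\le P_{n+1}(z')$. Equality holds at $b=0$, by Lemma \ref{renewal} (ii). The idea is to compare $(a_k)$ with a geometric sequence that also gives equality there.

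The function $(n+1)\log(1+\alpha z_0')-n\log(1+\alpha z_0)$ is negative for small $\alpha>0$ and positive for large $\alpha$. Fix a zero $\alpha>0$. We claim that
\be\label{geom}
(1+\alpha z')^{n+1}\ge(1+\alpha z)^n\qquad(b\ge0).
\ee
Define $c$ and $\tilde v$ by $c=n\log(1+\alpha/v)=(n+1)\log(1+\alpha/\tilde v)$. Then $n\tilde v-(n+1)v$ is $-\alpha$ times the slope of the chord of the convex function $t/(e^t-1)$ over $[\frac c{n+1},\frac cn]$. As $b$ increases, $c$ decreases, so $n\tilde v-(n+1)v$ increases. On the other hand, $nv'-(n+1)v=u$ is constant, and $\tilde v=v'$ at $b=0$. Hence $\tilde v\ge v'$, which is \eqref{geom}.

Let $\omega(t)=(1+\alpha t)^n$ and $R=P_{n+1}'/\omega$. By \eqref{geom}, $\int_{z'}^z\omega\le z\omega(z)/(n+1)$. Also $P_n(z)=P_{n+1}(z)-zP_{n+1}'(z)/(n+1)$. Therefore
\begin{align*}
P_n(z)-P_{n+1}(z')&=\int_{z'}^zR(t)\omega(t)\,dt-R(z)\frac{z\omega(z)}{n+1}\\
&\le\int_{z'}^z\bigl(R(t)-R(z)\bigr)\omega(t)\,dt=:I(b).
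\end{align*}
There is equality at $b=0$, so $I(0)=0$. We must show that $I(b)\le0$.

With $d_k=a_{k+1}\alpha^{-k}$, we have
$$
R'(t)=\frac{n(n+1)\alpha}{(1+\alpha t)^{n+1}}\sum_{k=0}^{n-1}\binom{n-1}k(d_{k+1}-d_k)(\alpha t)^k.
$$
By Lemma \ref{renewal} (iii), the differences $d_{k+1}-d_k$ are first nonnegative and then nonpositive. After division by a suitable power of $t$, the sum is thus nonincreasing in $t>0$. So there is $t_*\in[0,\infty]$ such that $R$ is nondecreasing up to $t_*$ and nonincreasing afterwards.

If $z\le t_*$, then $I(b)\le0$ at once. Otherwise $R\ge R(z_0)$ on $[z,z_0]$. Moreover, $R\le R(z_0)$ on $[0,z_0']$. If this failed, we would have $R\ge R(z_0)$ on $[z_0',z_0]$, and $I(0)=0$ would force the rational function $R$ to be constant, a contradiction. Consequently
$$
I(b)\le\int_{z'}^z(R-R(z_0))\omega=I(0)+\left(\int_{z'}^{z_0'}-\int_z^{z_0}\right)(R-R(z_0))\omega\le0.
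$$
This completes the proof. \qed

\section{Estimates for $G_u(\rho)$}

For fixed $\rho$, the behavior of $G_u(\rho)$ as $u\to\infty$ is given by Cram\'er's classical estimate for ruin probabilities \cite[Ch.~XI]{Fe}. We need an explicit version and a uniform version. In this section $u>0$ is arbitrary.

Let $M(t)=(e^t-1)/t=\int_0^1e^{tx}dx$ and $\Lambda=\log M$. For real $t$, the density $e^{tx}/M(t)$ on $[0,1]$ has mean $\Lambda'(t)$ and variance $\Lambda''(t)$, and
\be\label{Lam}
\sqrt{\Lambda''(t)}\asymp\Lambda'(t)(1-\Lambda'(t))\asymp\frac1{1+|t|}.
\ee
For $\rho>0$, let $\theta=\theta(\rho)$ be the real solution of $\rho M(\theta)=1$. Define further functions of $\rho$ by
\begin{gather*}
s=\rho+\theta=\rho e^\theta,\qquad C=\frac1{\Lambda'(\theta)}-1=\frac{1-\rho}{s-1},\qquad \mu=-u\rho\theta'(\rho)=u(1+C),\\
\tau=\rho\mu'(\rho)=\frac{u\Lambda''(\theta)}{\Lambda'(\theta)^3}=\frac{us(1-\rho)^2}{(s-1)^3}-\frac{u\rho}{s-1}.
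\end{gather*}
The singularities at $\rho=1$ are removable, and $s$ agrees with the function in the introduction. On $(0,1]$, $C$ increases from $0$ to $1$, $C\asymp1/s$ and $\tau\asymp u/s^2$.

There is an absolute $c_0>0$ such that, for $0<\rho\le1$, these functions continue analytically to $\rho e^z$ with $|z|\le c_0$, and
\be\label{local}
|C(\rho e^z)|\asymp C(\rho),\qquad \tau(\rho e^z)\ll\tau(\rho).
\ee
For $\rho$ bounded away from $0$ this follows by compactness. For small $\rho$, the equation $s(\zeta)-\log s(\zeta)=\zeta-\log\zeta$ gives $s(\rho e^z)=s(\rho)+O(1)$, and we use the formulas above. Decreasing $c_0$ if necessary, we deduce that
\be\label{Psi}
\Psi(z):=u\theta(\rho)-u\theta(\rho e^z)=\mu z+\tfrac12\tau z^2+O(\tau|z|^3)\qquad(|z|\le c_0).
\ee

For $\Re t<0$ we have $\int_0^\infty e^{tu}\PP(N>k)\,du=-M(t)^k/t$. Summing over $k$ and inverting the Laplace transform, we obtain for $|\zeta|\le3$
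\be\label{inv}
G(\zeta)=1+\frac1{2\pi i}\int_{\Re t=-3}\frac{(1-\zeta)e^{-ut}}{D(t)}\,dt,
\ee
where $D(t)=t(1-\zeta M(t))=t+\zeta-\zeta e^t$.

Suppose $0<|\zeta|<1$. Since $|M(t)|\le M(\Re t)$, each root of $\zeta M(t)=1$ satisfies $\Re t\ge\theta(|\zeta|)$. To such a root we attach $\sigma=\zeta+t=\zeta e^t$. Then
$$
|\sigma|>1,\qquad\sigma e^{-\sigma}=\zeta e^{-\zeta},\qquad D'(t)=1-\sigma,\qquad|e^{-ut}|=|\zeta/\sigma|^u.
$$
Close the contour in \eqref{inv} to the right along horizontal lines on which $\zeta e^t$ is real. On these lines $|D(t)|\ge|\Im t|-1$, so their contribution tends to $0$. The pole at $t=0$ cancels the term $1$, leaving
\be\label{roots}
G(\zeta)=\sum_{\zeta M(t)=1}\frac{1-\zeta}{\sigma-1}\,e^{-ut}.
\ee

\begin{lem}\label{explicit}
If $u\ge1$ and $0<\rho<1$, then
$$
|G(\rho)-Ce^{-u\theta}|\le0.0685\,(1-\rho)\rho^u\,7^{1-u}.
$$
\end{lem}

\begin{proof}
Take $\zeta=\rho$ in \eqref{roots}. The real root contributes $Ce^{-u\theta}$, and the other roots come in conjugate pairs. If $\eta=\Im t>0$, then $\eta=\Im\sigma\equiv\arg\sigma\pmod{2\pi}$. Hence $\eta=2\pi j+\varphi$ with $j\ge0$ and $0<\varphi<\pi$, and $|\sigma|=\eta/\sin\varphi$. Moreover,
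$$
\log(\eta/\sin\varphi)-\eta\cot\varphi=\log\rho-\rho<-1.
$$
The left side has derivative $\eta+(1-\eta\cot\varphi)^2/\eta>0$ in $\varphi$, and for $j=0$ it tends to $-1$ as $\varphi\to0$. So there is no root with $j=0$, and at most one for each $j\ge1$.

If $\varphi\ge1$, then $\Im\sigma\ge2\pi j+1$. If $\varphi<1$, then $|\sigma|\ge(2\pi j+1)/\sin1>2\pi j+2$. In both cases $|\sigma|$ and $|\sigma-1|$ are at least $2\pi j+1>7$. The lemma follows because, by convexity,
$$
2\sum_{j\ge1}\frac1{(2\pi j+1)^2}\le\frac2{(2\pi+1)^2}+\frac1{\pi(3\pi+1)}<0.0685.
$$
\end{proof}

\begin{lem}\label{tilt}
Let $0<\rho\le1$, and let $X$ have the distribution $\PP(X=k)=p_k\rho^k/G(\rho)$. There is an absolute constant $c>0$ such that
\begin{enumerate}
\item[(i)] $\PP(X=k)\ll\PP(X=l)$ whenever $k\le l\le\mu$;
\item[(ii)] $\phi(z):=e^{-\Psi(z)}\EE e^{zX}\ll1$ for $|z|\le c$;
\item[(iii)] $\EE e^{i\alpha X}\ll e^{-c\tau\alpha^2}$ for $-\pi\le\alpha\le\pi$.
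\end{enumerate}
\end{lem}

\begin{proof}
For real $k>u$, define $t_k$ by $\Lambda'(t_k)=u/k$ and put $H(k)=ut_k-k\Lambda(t_k)$. For integer $k$, the density $f_k(x)e^{t_kx}/M(t_k)^k$ is log-concave, with mean $u$ and variance $k\Lambda''(t_k)$. A log-concave density of variance $1$ takes a value between $\frac18$ and $1$ at its mean \cite[Lemma 5.5]{LV}. So \eqref{Lam} and Lemma \ref{renewal} (iii) give
\be\label{pk}
p_k\asymp u^{-1}k^{1/2}e^{-H(k)}\qquad(k>u).
\ee
The derivative $H'(k)=-\Lambda(t_k)$ is increasing, and equals $\log r$ at $k=\mu(r)$. Thus $\rho^ke^{-H(k)}$ increases for $u<k\le\mu$, which proves (i).

Let $T$ be a large absolute constant, and suppose first that $\tau\le T$. The logarithmic derivative of $\rho^ke^{-H(k)}$ is at most $-c_0$ for $k\ge\mu(\rho e^{c_0})$, and at least $c_0$ for $u<k\le\mu(\rho e^{-c_0})$. Both thresholds are $\mu+O(1)$ by \eqref{local}. In each of the two ranges, use \eqref{pk} to compare $k$ with the integer of that range closest to $\mu$. This gives $\PP(X=k)\ll e^{-c_0|k-\mu|/2}$ for all $k$. Now (ii) follows from \eqref{Psi}, and (iii) is trivial.

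For large $\tau$ we will show that, if $c_1>0$ is small enough and $c_2>0$ is small in terms of $c_1$, then
\begin{align}
G(\rho e^z)&=C(\rho e^z)e^{-u\theta(\rho e^z)}\bigl(1+O(e^{-c_2\tau})\bigr)&&(|z|\le c_1),\label{major}\\
G(\rho e^{i\alpha})&\ll C(\rho)e^{-u\theta(\rho)}e^{-c_2\tau}&&(c_1\le|\alpha|\le\pi).\label{minor}
\end{align}
If $T$ is then chosen large enough, these estimates, \eqref{local} and \eqref{Psi} give (ii) and (iii) for $\tau>T$.

Suppose $\rho\le\rho_1$, a small absolute constant. In either case, write the argument of $G$ as $\zeta=re^{i\alpha}$, and let $\bar s=s(r)$. Every $\sigma$ in \eqref{roots} satisfies
$$
\Re\sigma\ge r\cos\alpha+\theta(r)\ge\bar s-r\alpha^2/2>2
$$
and $\sigma-\log\sigma=\zeta-\log r+i(2\pi j-\alpha)$ for some integer $j$. The function $\sigma-\log\sigma$ is injective on $\Re\sigma>1$, since its derivative has positive real part. So each $j$ occurs at most once, and for small $\alpha$ the root with $j=0$ is $\theta(\zeta)$. Also,
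$$
|\Im\sigma|\ge|\Im\sigma-\arg\sigma|\ge(1-r)|2\pi j-\alpha|.
$$
As $r\bar s$ is small, $|\sigma|^2\ge\bar s^2+\frac12(2\pi j-\alpha)^2$. By Bernoulli's inequality, the corresponding term in \eqref{roots} is
$$
\ll C(r)e^{-u\theta(r)}\left(1+\tfrac12(2\pi j-\alpha)^2\right)^{-u/(2\bar s^2)}.
$$
Since $u/\bar s^2\asymp\tau$, summing over $j$ proves \eqref{minor}. Summing over $j\ne0$ proves \eqref{major}, because $u\Re\theta(\zeta)=u\theta(r)+O(c_1^2\tau)$ by \eqref{Psi}.

Finally, suppose $\rho_1\le\rho\le1$, so that $C\asymp1$ and $\tau\asymp u$. In the half-plane $\Re t\le\theta(\rho)$ we have $\rho|M(t)|<1$, except at the simple zero $\theta(\rho)$ of $1-\rho M$. Also $M(t)\ll1/|t|$ when $\Re t$ is bounded. By compactness, there is $\eta>0$ with the following property. If $c_1$ is small and $\zeta=\rho e^z$ with $|z|\le c_1$, the only zero of $1-\zeta M$ in $-3\le\Re t\le\theta(\rho)+\eta$ is $\theta(\zeta)$, and it lies within $\eta/2$ of $\theta(\rho)$. For $\zeta=\rho e^{i\alpha}$ with $c_1\le|\alpha|\le\pi$, and a smaller $\eta$ depending on $c_1$, this strip contains no zero at all.

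In each case, move the contour in \eqref{inv} to the right edge of the strip. There $1/D(t)=1/t+O(|t|^{-2})$, and the integral of $e^{-ut}/t$ vanishes. The new integral is therefore $O(e^{-u(\theta(\rho)+\eta)})$. This proves \eqref{major} and \eqref{minor}, the case $\zeta=1$ being trivial.
\end{proof}

\section{Proof of Theorem \ref{const}}

Let $\kappa=2/(3e^2)=0.0902\ldots$.

\begin{lem}\label{kappa}
For all $u>0$ and $b>0$, we have $G_u(1/(1+b))\le e^{-2ub}+\kappa b$.
\end{lem}

\begin{proof}
Put $\rho=1/(1+b)$, $x=2ub$ and $\Delta=G(\rho)-e^{-x}$.

First suppose $u\le1$, so that $G(\rho)=1-b\rho e^{u\rho}$. Let $q=\frac34\rho^2$. The inequalities $e^y\ge1.5y+0.89$ and $qx+e^{-x}\ge q(1-\log q)$ give
$$
\Delta\le h(\rho):=0.11+0.89\rho-q(1-\log q).
$$
Here $h(\frac23)<0.004$ and $h'(\rho)=0.89+\sqrt{3q}\log q\ge0.89-2\sqrt3/e>-0.385$. For $b\ge\frac12$ we conclude that
$$
\Delta\le0.261-0.385\rho\le0.09(1/\rho-1)<\kappa b,
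$$
since $0.385\rho+0.09/\rho>0.37$. Next, $e^x\Delta=\EE[e^{2ub}(1+b)^{-N}]-1$ is convex in $b$ and vanishes at $b=0$. For $b<\frac12$ it is therefore at most $2b\cdot0.004e<\kappa b$, and again $\Delta<\kappa b$.

Now suppose $u\ge1$, and let $\delta=2b/3$. We claim that
$$
\theta\ge\theta_1:=\frac{2b(3+2b)}{(1+b)(3+b)}.
$$
The claim says that $M(\theta_1)\le1+b$, or equivalently that $\log\frac{(1+b)(3+4b)}{3+b}-\theta_1\ge0$. This expression vanishes at $b=0$ and has derivative
$$
\frac{4b^4}{(1+b)^2(3+b)^2(3+4b)}>0,
$$
so the claim holds. It implies that
$$
\theta\ge\frac{2b}{1+\delta},\qquad C=\frac{b\rho}{\theta-b\rho}\le\frac{2+\delta}{2+3\delta}\le e^{-\delta/(1+\delta)}.
$$
Let $g(x)$ be the maximum of $ye^{1-y}$ over $0\le y\le x-1$, with $g(x)=0$ for $x\le1$. Then
$$
Ce^{-u\theta}-e^{-x}\le\int_{(x-1)/(1+\delta)}^{x-1}e^{-1-y}\,dy\le e^{-2}g(x)\log(1+\delta).
$$
Write $\lambda(\delta)=\delta^{-1}\log(1+\delta)$, a convex decreasing function with $\lambda(0)=1$. Since $\kappa b=e^{-2}\delta$ and $0.0685<0.76\kappa$, Lemma \ref{explicit} gives
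$$
\frac{\Delta}{\kappa b}\le g(x)\lambda(\delta)+0.76\,\rho^{u+1}7^{1-u}.
$$
With $x$ held fixed, the logarithmic derivative of $u\rho^{u+1}7^{1-u}$ with respect to $u$ is
$$
\frac1u+\frac{u+1}{u}\cdot\frac b{1+b}-\log(1+b)-\log7\le2-\log14<0.
$$
Comparing with $u=1$, we obtain
$$
\frac{\Delta}{\kappa b}\le g(x)\lambda\pfrac{x}{3u}+\frac{0.76}{u(1+x/2)^2}.
$$
The right side is convex in $1/u\in[0,1]$ and is at most $1$ at $1/u=0$. It remains to bound it by $1$ at $u=1$.

This is clear for $x\le1$. The function $\ell(x)=\lambda(x/3)+0.76(1+x/2)^{-2}$ is convex and decreasing, with $\ell(1)<1.201$ and $\ell(2)<0.957$, which settles $x\ge2$. If $x=2-y$ with $0\le y\le1$, then $g(x)=(1-y)e^y\le1-y^2/2$ and $\lambda(x/3)>0.76$. The quantity in question is then at most
$$
\ell(x)-0.38y^2\le0.957+0.244y-0.38y^2<1.
$$
\end{proof}

Let $E=Q_n(u,v)-(1-e^{-2uw/n})$. If $u\ge n$, then $0<E<1\le u/n$. Suppose $u<n$. Theorem \ref{sandwich} and Lemma \ref{kappa} give $E\ge-\kappa w/n$.

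For the upper bound, put $y=e^{-2uw/n}$. By Theorem \ref{sandwich}, Jensen's inequality, Lemma \ref{renewal} (i) and Bernoulli's inequality,
$$
1-Q_n(u,v)\ge\pfrac mv^{2u+1}\ge\frac mv\,y^{n/m}\ge\frac{\max(ny-u,0)}{v}.
$$
Hence $E\le y-\max(ny-u,0)/v$. This piecewise linear function of $y\in[0,1]$ takes the values $0$, $u/n$, $w/v$ at $y=0$, $u/n$, $1$. Now $w/v=w/(m+w)$ is at most $w/n$ if $w\ge u$, and at most $u/n$ if $w\le u$. Thus $E\le\max(u,w)/n$.

It remains to show that the constants are optimal. For fixed $n$ and $w$, let $u\to0$. By Theorem \ref{sandwich}, $nE/(u+w)\to n/(n+w)$, which is arbitrarily close to $1$ for small $w$. Next fix a large $u$, take $b=1/u$ and $w=bn$, and let $n\to\infty$. Then
$$
\frac{nE}{u+w}\to\frac{e^{-2}-G_u(1/(1+b))}{b}.
$$
At $\rho=1/(1+b)$ we have $\theta=2b-\frac43b^2+O(b^3)$ and $C=1-\frac23b+O(b^2)$. By Lemma \ref{explicit}, $G_u(\rho)=e^{-2}(1+\frac23b+O(b^2))$. So the limit is $-\kappa+O(1/u)$. \qed

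\section{Proof of Theorem \ref{tail}}\label{sec:tail}

We use the saddle point method in its probabilistic form (cf.~\cite{Da}). The definitions in Theorem \ref{tail} are equivalent to
\be\label{saddle}
v\rho+\mu(\rho)=n,\qquad B=v\rho+\tau(\rho).
\ee
On $(0,1)$, the function $v\rho+\mu(\rho)$ increases from $u$ to $n+u+w$. So $\rho$ exists and is unique, also when $w=0$. Since $m=v\rho+uC$, we have $m^2\ll(v\rho)^2+u\tau\le nB$, which is the stated bound for $B$.

Let $X$ be as in Lemma \ref{tilt}, and let $Y$ be an independent Poisson variable with mean $v\rho$. By Lemma \ref{renewal} (ii),
$$
1-Q_n(u,v)=\frac{n!\,e^{v\rho}G(\rho)}{(v\rho)^n}\,\PP(X+Y=n).
$$
Theorem \ref{tail} thus follows from part (i) of the next lemma. Part (ii) is needed for Theorem \ref{rel}.

\begin{lem}\label{llt}
With this notation,
\begin{enumerate}
\item[(i)] $\PP(X+Y=l)=(2\pi B)^{-1/2}(1+O(1/B))$ for $l=n-1$ and $l=n$;
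\item[(ii)] $\EE[X\mid X+Y=n]=\EE X+O((u+1)/n)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is trivial if $B<1$, so suppose $B\ge1$. Let $c$ be as in Lemma \ref{tilt}, and put $\alpha_0=\frac c4B^{-1/3}$ and $K(z)=v\rho(e^z-1)-nz+\Psi(z)$. By \eqref{Psi} and \eqref{saddle}, $K(z)=\frac12Bz^2+O(B|z|^3)$ for $|z|\le c$. If $\chi$ is analytic and $|\chi|\le A$ on $|z|\le c/2$, Cauchy's estimates give, for $|\alpha|\le\alpha_0$,
$$
\chi(i\alpha)e^{K(i\alpha)}=e^{-B\alpha^2/2}\Bigl(\chi(0)+\gamma_1\alpha+\gamma_3\alpha^3+O\bigl(A(\alpha^2+B\alpha^4+B^2\alpha^6)\bigr)\Bigr),
$$
with $\gamma_1,\gamma_3$ independent of $\alpha$. The odd terms integrate to zero, so
\be\label{laplace}
\frac1{2\pi}\int_{-\alpha_0}^{\alpha_0}\chi(i\alpha)e^{K(i\alpha)}\,d\alpha=\frac{\chi(0)+O(A/B)}{\sqrt{2\pi B}}.
\ee
Now
\be\label{fourier}
\PP(X+Y=l)=\frac1{2\pi}\int_{-\pi}^\pi e^{v\rho(e^{i\alpha}-1)-il\alpha}\,\EE e^{i\alpha X}\,d\alpha.
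\ee
By Lemma \ref{tilt} (iii), the integrand is $O(e^{-c'B\alpha^2})$ for an absolute $c'>0$. Hence $|\alpha|>\alpha_0$ contributes $O(B^{-3/2})$. Applying \eqref{laplace} with $\chi(z)=\phi(z)e^{(n-l)z}$ proves (i).

By Lemma \ref{tilt} (ii), $\EE X=\mu+\phi'(0)=\mu+O(1)$. In particular, (ii) is trivial for $n\le2$, and we assume $n\ge3$.

Suppose $u\le n/3$. Then $B\ge v\rho\ge n-2u\ge n/3$. To compute $\EE[X-\EE X;\,X+Y=n]$, take $l=n$ in \eqref{fourier} and replace $\EE e^{i\alpha X}$ by $\EE[(X-\EE X)e^{i\alpha X}]$, which is $O(u+1)$. The Poisson factor alone shows that $|\alpha|>\alpha_0$ contributes $O((u+1)n^{-3/2})$. For the rest, apply \eqref{laplace} with
$$
\chi(z)=\phi'(z)+(\mu(\rho e^z)-\EE X)\phi(z).
$$
Here $\chi(0)=0$ and $A\ll1+\tau\ll1+u$. Since $B\asymp n$, the total is $O((u+1)n^{-3/2})$. For large $n$, we divide by $\PP(X+Y=n)\gg n^{-1/2}$ to obtain (ii). For bounded $n$, (ii) is trivial.

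If $u>n/3$, it is enough by \eqref{saddle} to show that $\EE[Y\mid X+Y=n]=v\rho+O(1)$. This expectation equals $v\rho\,\PP(X+Y=n-1)/\PP(X+Y=n)$, so (i) suffices when $B$ exceeds a large absolute constant $B_0$. If $B\le B_0$, let $j_0=\lceil v\rho\rceil\ll1$. For $j\ge j_0$ we have $n-j\le n-j_0\le\mu$, and Lemma \ref{tilt} (i) gives
$$
\PP(Y=j\mid X+Y=n)\ll\frac{\PP(Y=j)}{\PP(Y=j_0)}\le\frac{B_0^{\,j-j_0}}{(j-j_0)!}.
$$
The conditional expectation is then $O(1)$, as required.
\end{proof}

We also justify the comment following Theorem \ref{tail}. Let $W_k$ be the term $j=n-k$ of \eqref{pyke}. Suppose $B\le k<m-1$, and put $\beta=(n-k)/(m-k)$. Since $k\ge\frac{w\rho}{1-\rho}=m-\frac u{s-1}$, we have $\beta\ge s$ and hence $\beta e^{-\beta}\le\rho$. Therefore
\begin{align*}
\frac{W_{k+1}}{W_k}&=\frac{w+k}{k+1}\left(1+\frac1{w+k}\right)^k\beta\left(1-\frac1{m-k}\right)^{n-k-1}\\
&\le\frac{e^2v\beta e^{-\beta}}{k+1}\le\frac{e^2B}{k+1}.
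\end{align*}
So for every integer $J\ge0$, the terms with $k\le\lceil15B\rceil+J$ give $1-Q_n(u,v)$ with relative error at most $2^{-J}$.

\section{Proof of Theorem \ref{rel}}

Fix $n$ and $u$, and let $w\ge0$ vary. Define $\rho=\rho(w)$ by \eqref{saddle}, and put
$$
r=\frac\nu{\nu+w},\qquad y=\log\frac vm,\qquad L=-\log P_n(1/v),\qquad L^*=-\log G(r).
$$
Both $L$ and $L^*$ vanish at $w=0$. We compare their derivatives.

At $w=0$ we have $\theta/(1-e^{-\theta})=s=n/m$, so $\theta=2u/\nu$. Since $\mu=u\theta/(s-1)$, this gives
\be\label{nu}
\frac{\mu(\rho(0))}{m}=\frac{2u}{\nu}=\frac{\mu(1)}{\nu},\qquad\nu=\frac{2m}{1+C(\rho(0))}\in[m,2m].
\ee
If $u\le n/3$, then $v\rho=n+O(u)$ and $v\rho\ge n/3$. In particular $\rho(0)=1+O(u/n)$, so $\nu=m+O(u)$. It follows that
\be\label{close}
\frac{v\rho}{B},\quad\frac{\nu+w}{v},\quad\frac\rho r\quad\text{are all }e^{O(u/n)}\qquad(u\le n/3).
\ee

For $0<t\le1$, write $tG'(t)/G(t)=\mu(t)+\varepsilon(t)$. With $\phi$ as in Lemma \ref{tilt} at the point $t$, we have $\varepsilon(t)=\phi'(0)\ll1$ and $t\varepsilon'(t)=\phi''(0)-\phi'(0)^2\ll1$. The law of $X$ given $X+Y=n$ is proportional to $p_k(n)_kv^{-k}$. Hence Lemma \ref{llt} (ii) gives
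$$
\frac{dL}{dw}=\frac{\EE[X\mid X+Y=n]}{v}=\frac{\mu(\rho)+\varepsilon(\rho)}{v}+O\pfrac{u+1}{nv},
$$
while
$$
\frac{dL^*}{dw}=\frac{\mu(r)+\varepsilon(r)}{\nu+w}.
$$
The two terms involving $\varepsilon$ differ by $O(u/(nv))$. This follows from \eqref{close} when $u\le n/3$, and is trivial otherwise.

For the terms involving $\mu$, let
$$
Z=\log\frac{\mu(\rho)}v-\log\frac{\mu(r)}{\nu+w}.
$$
By \eqref{nu} and the bounds $u\le\mu\le2u$, $Z$ is bounded and vanishes at $w=0$. Let $\Gamma=\tau/\mu$. By \eqref{local} and Cauchy's estimates, $\Gamma(t)$ and $t\Gamma'(t)$ are bounded on $(0,1]$. From \eqref{saddle} we get $\frac{d}{dw}\log\rho=-\rho/B$, and so
$$
\frac{dZ}{dw}=\frac{1+\Gamma(r)}{\nu+w}-\frac1v\left(1+\Gamma(\rho)\frac{v\rho}{B}\right)\ll\frac u{nv},
$$
again by \eqref{close} when $u\le n/3$ and trivially otherwise. Since $dy=dw/v$, we obtain $Z\ll uy/n$. Altogether,
$$
\frac{d}{dw}(L-L^*)\ll\frac{(u+1)(1+uy)}{nv}.
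$$
Integrating, and writing $\xi=(u+1)y$, we find that $L-L^*\ll\xi(1+\xi)/n$.

Finally, $N\ge\max(u,1)$ and $\log(1/r)\ge y/2$, so both $L$ and $L^*$ are at least $\xi/4$. Therefore
$$
|e^{-L}-e^{-L^*}|\ll\frac{\xi(1+\xi)e^{-\xi/4}}{n}\ll\frac{\min(1,\xi)}{n}\ll\frac{1-e^{-L^*}}{n}.
$$
As $Q_n(u,v)=1-e^{-L}$ and $G(r)=e^{-L^*}$, this proves Theorem \ref{rel}. \qed

\end{document}
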